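\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pr}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\supp}{\operatorname{supp}}

\title{A short proof of the Carleman estimate for complex elliptic operators
with Lipschitz coefficients jumping at an interface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the local Carleman estimate of
Francini, Vessella and Wang for second order elliptic operators whose complex
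Lipschitz coefficients jump across an interface. It rests on one algebraic
identity, one integration by parts on a half-line, and one localization. The
imaginary part of the coefficients need not be small.
\end{abstract}

\section{Introduction}

Unique continuation for a second order elliptic equation is usually obtained
from a Carleman estimate. Such an estimate holds for real Lipschitz leading
coefficients \cite{H}, while in three or more dimensions unique continuation
can fail for H\"older ones \cite{P,M}. A jump across a hypersurface can
nevertheless be allowed, if the transmission conditions are taken into account.
For real, piecewise smooth coefficients this was shown by Le Rousseau and
Robbiano \cite{LR} and, for general anisotropic media, by Le Rousseau and
Lerner \cite{LL}. Di Cristo, Francini, Lin, Vessella and Wang \cite{DFLVW}
lowered the regularity to piecewise Lipschitz.

Complex coefficients appear when alternating currents flow through a
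conducting body, and they jump where two materials meet. Bellassoued and Le
Rousseau \cite{BL} developed a pseudodifferential theory of transmission
problems with smooth complex coefficients. Francini, Vessella and Wang
\cite{FVW} then proved the estimate for complex symmetric, piecewise Lipschitz
coefficients with small imaginary part. They verify the transmission and
pseudoconvexity conditions of \cite{BL} and apply its main theorem to piecewise
constant coefficients. Next they derive an interior estimate from a theorem of
H\"ormander and use it to let the coefficients depend on the normal variable.
Finally they use the partition of unity estimates of \cite{DFLVW} to let the
coefficients depend on all variables.

Our purpose is to prove the theorem of \cite{FVW} directly. No earlier
Carleman estimate and no pseudodifferential calculus is used. We state the
theorem with its dependence on the scaling parameter $\delta$ made explicit.
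This dependence is not displayed in \cite{FVW}, and it cannot be omitted
altogether; see Remark~\ref{rem:compare}.

The proof has two steps. In the first, the coefficients and the tangential
gradient of the weight are frozen, so that the Fourier transform leads to an
ordinary differential equation with a complex tangential frequency. All that
we need to know about its characteristic roots follows from the fact that
$Az\cdot z=0$ implies $Az\cdot\bar z=2Az\cdot\re z$. This replaces the
verification of the transmission condition in \cite{FVW}, and it removes the
smallness assumption. In the second step we localize once, in all variables
together. Every error, including those on the interface, is bounded by a
single interior norm and absorbed. There is no separate interior estimate and
no intermediate class of coefficients.

Several ingredients are borrowed. The factorization, the half-line inequality
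and the division into two frequency zones are those of
\cite[Section 1.4]{LL}. Linearizing the weight in the tangential variables and
localizing at the square root of the large parameter is the plan of
\cite{DFLVW}, where the localization is attributed to Tr\`eves. The identity
above is an algebraic form of the classical energy identity on a half-space.
Lemma~\ref{lem:part} is a version with a parameter of the description of
Sobolev norms by the short-time Fourier transform \cite[Chapter 11]{G}. All of
these are proved below in the form in which we use them.

Section~\ref{sec:not} contains the notation and the theorem.
Section~\ref{sec:const} treats piecewise constant coefficients, and
Section~\ref{sec:gen} the general case.

\section{Notations and statement of the main theorem}\label{sec:not}

Let $n\ge2$, $x=(x',x_n)\in\R^{n-1}\times\R$, $\R^n_\pm=\{\pm x_n>0\}$ and
$D=-i\nabla$. Balls in $\R^n$ and $\R^{n-1}$ are denoted by $B_r(x)$ and
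$B'_r(x')$, and the center is omitted when it is $0$. The product
$z\cdot w=\sum z_jw_j$ on $\C^n$ is bilinear. We consider matrices
\begin{equation}\label{eq:A}
A_\pm(x)=M_\pm(x)+i\gamma N_\pm(x),\qquad x\in\R^n,\quad\gamma>0,
\end{equation}
where $M_\pm$, $N_\pm$ are real and symmetric and, for all $x,y,\xi\in\R^n$,
\begin{gather}
\lambda_0|\xi|^2\le M_\pm(x)\xi\cdot\xi\le\Lambda_0|\xi|^2,\qquad
\lambda_0|\xi|^2\le N_\pm(x)\xi\cdot\xi\le\Lambda_0|\xi|^2,\label{eq:ell}\\
|A_\pm(x)-A_\pm(y)|\le M_0|x-y|,\label{eq:lip}
\end{gather}
with $\lambda_0>0$. Given $u_\pm\in C^\infty(\R^n)$, let $u$ be the function
equal to $u_\pm$ on $\R^n_\pm$. We put
$\mathcal Lu_\pm=\operatorname{div}(A_\pm\nabla u_\pm)$ and
\[
h_0=(u_+-u_-)|_{x_n=0},\qquad
h_1=(A_+\nabla u_+-A_-\nabla u_-)\cdot e_n|_{x_n=0}.
\]
The weight is the one used in \cite{DFLVW,FVW}. It is the continuous function
$\phi_\delta$ equal on $\R^n_\pm$ to
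\[
\phi_{\delta,\pm}(x)=\frac{\alpha_\pm x_n}{\delta}
+\frac{\beta x_n^2}{2\delta^2}-\frac{|x'|^2}{2\delta}.
\]
A hat denotes the Fourier transform in $x'$, with kernel $e^{-ix'\cdot\xi}$.
For a function $g$ on $\R^{n-1}$ we set
\[
[g]_{1/2}^2=\iint\frac{|g(x')-g(y')|^2}{|x'-y'|^n}\,dx'dy'
=c_n\int|\xi||\hat g(\xi)|^2d\xi .
\]
In this seminorm and in integrals over $\R^{n-1}$, functions of $x$ are
evaluated at $x_n=0$.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:A}--\eqref{eq:lip} and take $\beta=1$. There are positive
numbers $\alpha_+$, $\alpha_-$, $\delta_0\le1$ and $C$, depending only on
$n,\lambda_0,\Lambda_0,M_0$, such that for all $\gamma>0$,
$0<\delta\le\delta_0$, $\tau\ge1$ and all $u$ as above with
$\supp u\subset B_1'\times[-\delta,\delta]$,
\begin{equation}\label{eq:main}
\begin{aligned}
&\sum_\pm\sum_{k=0}^2\frac{\tau^{3-2k}}{\delta^{4-2k}}
\int_{\R^n_\pm}|D^ku_\pm|^2e^{2\tau\phi_\delta}dx
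+\sum_\pm\sum_{k=0}^1\Big(\frac\tau\delta\Big)^{3-2k}
\int_{\R^{n-1}}|D^ku_\pm|^2e^{2\tau\phi_\delta}dx'\\
&\qquad+\sum_\pm\Big(\frac\tau\delta\Big)^2[e^{\tau\phi_\delta}u_\pm]_{1/2}^2
+\sum_\pm[D(e^{\tau\phi_{\delta,\pm}}u_\pm)]_{1/2}^2\\
&\le C\bigg(\sum_\pm\int_{\R^n_\pm}|\mathcal Lu_\pm|^2e^{2\tau\phi_\delta}dx
+[e^{\tau\phi_\delta}h_1]_{1/2}^2+[D_{x'}(e^{\tau\phi_\delta}h_0)]_{1/2}^2\\
&\qquad\qquad
+\Big(\frac\tau\delta\Big)^3\int_{\R^{n-1}}|h_0|^2e^{2\tau\phi_\delta}dx'
+\frac\tau\delta\int_{\R^{n-1}}|h_1|^2e^{2\tau\phi_\delta}dx'\bigg).
\end{aligned}
\end{equation}
\end{theorem}

\begin{remark}\label{rem:compare}
Theorem 2.1 of \cite{FVW} (we refer to the arXiv version) assumes that
$\gamma$ is small, $\tau$ is large and
$\supp u\subset B'_{\delta r_0}\times[-\delta r_0,\delta r_0]$. Its conclusion
is \eqref{eq:main} with the explicit powers of $\delta$ deleted. Since
$\delta\le1$, Theorem~\ref{thm:main} gives that conclusion with $r_0=1$ and
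constant $C\delta^{-3}$, or constant $C$ if $h_0=h_1=0$. The powers of $\delta$
in \eqref{eq:main} are exactly those produced by the change of variables that
ends the proof in \cite{FVW}. Two points of the printed statement require this
reading.

(i) Without the powers of $\delta$, the constant cannot be independent of
$\delta$, whatever $\alpha_\pm,\beta,r_0$ are. Take
$A_\pm=\lambda_0(1+i\gamma)I$, $\tau=1/\delta$, $u_+=0$ and
$u_-=g(x'/\delta)\theta(x_n/\delta)$. Here $0\ne g\in C_0^\infty(B'_{r_0})$,
and $\theta$ is smooth, equal to $1$ near $0$ and supported in
$|t|<\min(r_0,\alpha_-/\beta)$. Then $h_1=0$ and $\phi_\delta\le0$ on
$\supp u$. With $G=ge^{-|\cdot|^2/2}$ we have on the interface
\[
e^{\tau\phi_\delta}h_0=-G(x'/\delta),\qquad
\partial_n(e^{\tau\phi_{\delta,-}}u_-)=\alpha_-\delta^{-2}G(x'/\delta).
\]
As $[G(\cdot/\delta)]_{1/2}^2=\delta^{n-2}[G]_{1/2}^2$, the left side is at
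least $c\delta^{n-6}$, while the right side is $O(\delta^{n-4})$ as
$\delta\to0$.

(ii) The second sum is printed with $e^{2\phi_\delta}$, a misprint for
$e^{2\tau\phi_\delta}$. Indeed, for a fixed $u$ supported in
$\{\phi_\delta<0\}$ and with nonzero trace, that sum would tend to infinity
with $\tau$ while the right side tends to zero.
\end{remark}

We first normalize the coefficients. Dividing both $A_\pm$ by $1+i\gamma$
preserves \eqref{eq:lip} and does not increase the right side of
\eqref{eq:main}. The real part of the new matrix is
$(M_\pm+\gamma^2N_\pm)/(1+\gamma^2)$. We may therefore assume that
\begin{equation}\label{eq:H}
A_\pm^T=A_\pm,\qquad \re(A_\pm z\cdot\bar z)\ge\lambda|z|^2,\qquad
|A_\pm z|\le\Lambda|z|\qquad(z\in\C^n),
\end{equation}
with $\lambda=\lambda_0$ and $\Lambda=2\Lambda_0$. Only \eqref{eq:lip} and
\eqref{eq:H} will be used. We fix once and for all
\[
K=4\Lambda/\lambda\ge4,\qquad\alpha_-=4K^2,\qquad\alpha_+=9K^4 .
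\]
From now on $0<\delta\le1\le\tau$, and $C$ denotes constants depending only on
$n,\lambda,\Lambda,M_0$. Put
\[
\sigma=\tau/\delta\ge1,\qquad\ell_\pm(t)=\sigma(\alpha_\pm+t/\delta),
\]
so that $\tau\nabla\phi_{\delta,\pm}=(-\sigma x',\ell_\pm(x_n))$. Note that
\begin{equation}\label{eq:l}
\ell_\pm'=\sigma^2/\tau\le\sigma^2,\qquad
|\ell_\pm(t)-\sigma\alpha_\pm|\le\sigma\quad\text{for }|t|\le\delta .
\end{equation}

We work with pairs $w=(w_+,w_-)$, where $w_\pm$ is defined on
$\overline{\R^n_\pm}$, and we drop the index $\pm$ from formulas that hold on
each side. The jump of $w$ is $Jw=(w_+-w_-)|_{x_n=0}$. For
$\Omega\subset\R^n$ and for $g$ defined on $\R^{n-1}$, let
\[
\|w\|_{k,\Omega}^2=\sum_\pm\sum_{j=0}^k\sigma^{2(k-j)}
\int_{\Omega\cap\R^n_\pm}|D^jw_\pm|^2dx,\qquad
|g|_r^2=\int(\sigma+|\xi|)^{2r}|\hat g(\xi)|^2d\xi .
\]
We write $\|w\|_k=\|w\|_{k,\R^n}$ and $|w|_r^2=\sum_\pm|w_\pm(\cdot,0)|_r^2$.
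On a half-line, $T|W(0)|^2\le\int(|W'|^2+T^2|W|^2)\,dt$. Taking
$T=\sigma+|\xi|$ gives the trace inequality
\begin{equation}\label{eq:trace}
|w|_{1/2}\le C\|w\|_1 .
\end{equation}
The two sides of our estimates will be
\[
E(w)=\tau^{-1}\|w\|_2^2+|w|_{3/2}^2+|\partial_nw|_{1/2}^2,\qquad
F(f,g_0,g_1)=\|f\|_0^2+|g_0|_{3/2}^2+|g_1|_{1/2}^2 .
\]

\section{Carleman estimate for operators with constant coefficients}
\label{sec:const}

Conjugating the gradient by $e^{\tau\phi_\delta}$, and then freezing $x'$ at
$y'$, gives the operators
\[
\cD=(\nabla_{x'}+\sigma x',\ \partial_n-\ell(x_n)),\qquad
\cD_y=(\nabla_{x'}+\sigma y',\ \partial_n-\ell(x_n)).
\]
In this section we prove an estimate for $\cD_y\cdot A\cD_y$ when $A_\pm$ are
constant. Two lemmas are needed.

\subsection{Roots of the symbol}

\begin{lemma}\label{lem:roots}
Let $A$ be a constant matrix satisfying \eqref{eq:H}, let $a=Ae_n\cdot e_n$
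and let $\zeta\in\C^{n-1}$. There are $\rho_1,\rho_2,s\in\C$, with
$|\rho_j|\le K|\zeta|$ and $|s|\le2\Lambda|\zeta|$, such that for every
$\rho\in\C$ the vector $z=(i\zeta,\rho)$ satisfies
\begin{equation}\label{eq:fact}
Az\cdot z=a(\rho-\rho_1)(\rho-\rho_2),\qquad
Az\cdot e_n=a(\rho-\rho_1)+s=a(\rho-\rho_2)-s .
\end{equation}
If $|\zeta|\ge K|\im\zeta|$, then
\begin{equation}\label{eq:signs}
\re\rho_1\ge|\zeta|/K,\qquad\re\rho_2\le-|\zeta|/K,\qquad
\re s\ge\lambda|\zeta|/4 .
\end{equation}
\end{lemma}

\begin{proof}
By symmetry, $Az\cdot e_n=a\rho+b$ and $Az\cdot z=a\rho^2+2b\rho+c$, where
$\lambda\le|a|\le\Lambda$, $|b|\le\Lambda|\zeta|$ and
$|c|\le\Lambda|\zeta|^2$. Choose $s$ with $s^2=b^2-ac$ and $\re s\ge0$, and put
$\rho_1=(-b+s)/a$, $\rho_2=(-b-s)/a$. This gives \eqref{eq:fact} and the upper
bounds.

To prove \eqref{eq:signs} we may assume $\zeta\ne0$. Take $z=(i\zeta,\rho_j)$.
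Since $Az\cdot z=0$, we have $Az\cdot\bar z=2Az\cdot\re z$, where
$\re z=(-\im\zeta,\re\rho_j)$. Taking real parts,
\[
\lambda|z|^2\le2\re(Az\cdot e_n)\re\rho_j+2\Lambda|z||\im\zeta| .
\]
The last term is at most $\lambda|z|^2/2$, because $|\im\zeta|\le|z|/K$.
Moreover $Az\cdot e_n$ equals $s$ for $j=1$ and $-s$ for $j=2$. Hence
\[
(-1)^{j+1}\re\rho_j\,\re s\ge\lambda|z|^2/4 .
\]
Now \eqref{eq:signs} follows from $0\le\re s\le\Lambda|z|$,
$|\re\rho_j|\le|z|$ and $|z|\ge|\zeta|$.
\end{proof}

\subsection{First order factors on a half-line}

Let $Q_\pm=\partial_t-\ell_\pm(t)$. For functions of $t$, $\|\cdot\|$ is the
norm of $L^2(\R_\pm)$, where $\R_\pm=\{\pm t>0\}$.

\begin{lemma}\label{lem:half}
Let $\rho\in\C$ and $m=\ell_\pm+\re\rho$. If $W\in C^1(\overline{\R_\pm})$ has
bounded support, then
\[
\|(Q_\pm-\rho)W\|^2\ge\int_{\R_\pm}\Big(m^2+\frac{\sigma^2}\tau\Big)|W|^2dt
\pm m(0)|W(0)|^2 .
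\]
\end{lemma}

\begin{proof}
We have
$|(Q_\pm-\rho)W|^2=|W'-i(\im\rho)W|^2+m^2|W|^2-m\,(|W|^2)'$.
Drop the first term, integrate the last by parts, and use $m'=\sigma^2/\tau$.
\end{proof}

\subsection{The estimate with frozen coefficients}

\begin{pr}\label{pr:const}
Let $A_\pm$ be constant matrices satisfying \eqref{eq:H}, and let $|y'|\le2$.
If $w_\pm\in C^\infty(\overline{\R^n_\pm})$ have compact support in
$\{|x_n|\le\delta\}$, then
\[
E(w)\le CF\big(\cD_y\cdot A\cD_yw,\ Jw,\ J(A\cD_yw\cdot e_n)\big).
\]
\end{pr}

\begin{proof}
Fix $\xi\in\R^{n-1}$ and put $\zeta=\xi-i\sigma y'$ and $T=\sigma+|\zeta|$.
Then $|\im\zeta|\le2\sigma$ and $\sigma+|\xi|\le T\le3(\sigma+|\xi|)$. The
Fourier transform turns $\cD_y$ into $(i\zeta,Q)$. Let $a_\pm$, $\rho_j^\pm$,
$s_\pm$ be given by Lemma~\ref{lem:roots} for $A_\pm$, and set
\[
V(t)=\hat w(\xi,t),\qquad W=(Q-\rho_2)V,\qquad Z=(Q-\rho_1)V .
\]
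Denote by $f$, $g_0$, $g_1$ the Fourier transforms at $\xi$ of the three
arguments of $F$. The polynomial identities \eqref{eq:fact} remain valid with
$Q$ in place of $\rho$. Thus
\begin{align}
f&=a(Q-\rho_1)W=a(Q-\rho_2)Z,\qquad g_0=V_+(0)-V_-(0),\label{eq:f}\\
g_1&=(a_+W_+-s_+V_+)(0)-(a_-Z_-+s_-V_-)(0)\label{eq:g1Z}\\
&=(a_+W_+-s_+V_+)(0)-(a_-W_--s_-V_-)(0).\label{eq:g1W}
\end{align}
Let $S=\|f_+\|^2+\|f_-\|^2+T^3|g_0|^2+T|g_1|^2$. By Plancherel's theorem it is
enough to show that, on each side,
\begin{equation}\label{eq:ode}
\tau^{-1}\big(T^4\|V\|^2+T^2\|V'\|^2+\|V''\|^2\big)
+T^3|V(0)|^2+T|V'(0)|^2\le CS .
\end{equation}

Put $m_j=\ell+\re\rho_j$. For $j=1,2$ we have
\[
(-1)^{j+1}\re\rho_j\ge|\zeta|/K-3K^2\sigma .
\]
This follows from \eqref{eq:signs} if $|\zeta|\ge2K\sigma$, and from
$|\rho_j|\le2K^2\sigma$ otherwise. Together with \eqref{eq:l} and
$\alpha_\pm\ge4K^2$, it gives, on both sides and for $|t|\le\delta$,
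\begin{equation}\label{eq:m}
m_1\ge T/K,\qquad T\le C(|m_2|+\sigma),\qquad|m_j|\le|\ell+\rho_j|\le CT .
\end{equation}

\medskip\noindent{\bf Values on the interface.}
Lemma~\ref{lem:half} on $\R_+$ with $\rho=\rho_1^+$ gives
\begin{equation}\label{eq:Wplus}
T^2\|W_+\|^2+T|W_+(0)|^2\le C\|f_+\|^2 .
\end{equation}
We claim that $T^3|V_+(0)|^2\le CS$.

\smallskip\noindent{\it Case 1: $|\zeta|\le8K^3\sigma$.}
Here $m_2^+(0)\ge9K^4\sigma-K|\zeta|\ge K^4\sigma\ge T/C$.
Lemma~\ref{lem:half} on $\R_+$ with $\rho=\rho_2^+$ gives
$T|V_+(0)|^2\le C\|W_+\|^2$, and the claim follows from \eqref{eq:Wplus}.

\smallskip\noindent{\it Case 2: $|\zeta|>8K^3\sigma$.}
Now \eqref{eq:signs} holds on both sides, so
$m_2^-(0)\le4K^2\sigma-|\zeta|/K\le-|\zeta|/(2K)\le-T/C$.
Lemma~\ref{lem:half} on $\R_-$ with $\rho=\rho_2^-$ gives
$T|Z_-(0)|^2\le C\|f_-\|^2$. By \eqref{eq:f} and \eqref{eq:g1Z},
\[
(s_++s_-)V_+(0)=a_+W_+(0)-a_-Z_-(0)+s_-g_0-g_1 .
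\]
Since $\re(s_++s_-)\ge\lambda|\zeta|/2\ge T/C$ and $|s_-|\le CT$, the claim
follows, again using \eqref{eq:Wplus}.

\smallskip
In both cases $V_+(0)$ and $W_+(0)$ are now controlled. Solving \eqref{eq:f}
for $V_-(0)$ and \eqref{eq:g1W} for $W_-(0)$, we obtain on both sides
\begin{equation}\label{eq:cauchy}
T^3|V(0)|^2+T|W(0)|^2\le CS .
\end{equation}

\medskip\noindent{\bf Interior terms.}
By \eqref{eq:m} and $\tau\ge1$ we have $T^2/\tau\le C(m_2^2+\sigma^2/\tau)$.
On each side we apply Lemma~\ref{lem:half} first to $W$ with $\rho=\rho_1$, and
then to $V$ with $\rho=\rho_2$. In view of \eqref{eq:m} and \eqref{eq:cauchy},
\begin{gather*}
T^2\|W\|^2\le C\big(\|f\|^2+T|W(0)|^2\big)\le CS,\\
\tau^{-1}T^4\|V\|^2\le CT^2\big(\|W\|^2+T|V(0)|^2\big)\le CS .
\end{gather*}
The remaining terms of \eqref{eq:ode} are bounded by means of
\[
V'=W+(\ell+\rho_2)V,\qquad
V''=f/a+(\ell+\rho_1)W+(\ell+\rho_2)V'+\ell'V,
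\]
where $|\ell+\rho_j|\le CT$ and $0\le\ell'\le T^2$.
\end{proof}

\section{Derivation of the Carleman estimate}\label{sec:gen}

\subsection{A continuous partition of unity}

Fix a real function $\chi\in C_0^\infty(B_1)$ with $\int\chi^2dx=1$. For
$y\in\R^n$ let
\[
\chi_y(x)=\sigma^{n/4}\chi\big(\sqrt\sigma\,(x-y)\big),\qquad
\Omega_y=B_{1/\sqrt\sigma}(y).
\]
Then $\supp\chi_y\subset\Omega_y$ and $\int\chi_y(x)^2dy=1$ for every $x$. The
norms on the interface are decomposed as follows.

\begin{lemma}\label{lem:part}
For $r\in\{1/2,3/2\}$ and $g\in H^r(\R^{n-1})$,
\[
C^{-1}|g|_r^2\le\int_{\R^n}|\chi_y(\cdot,0)g|_r^2\,dy\le C|g|_r^2 .
\]
\end{lemma}

\begin{proof}
The function $\omega(\eta)=(2\pi)^{1-n}\int_\R|\hat\chi(\eta,t)|^2dt$ is
rapidly decreasing and has integral $1$. Write the Fourier transform of
$\chi_y(\cdot,0)g$ as a convolution, apply Plancherel's theorem in $y'$, and
integrate in $y_n$. This gives
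\[
\int_{\R^n}\big|\widehat{\chi_y(\cdot,0)g}\,(\xi)\big|^2dy
=\int\omega(\eta)\,|\hat g(\xi-\sqrt\sigma\eta)|^2d\eta .
\]
Consequently the integral in the statement equals
\[
\iint\omega(\eta)\,(\sigma+|\xi+\sqrt\sigma\eta|)^{2r}|\hat g(\xi)|^2
\,d\eta\,d\xi .
\]
Since $\sqrt\sigma\le\sigma$, the ratio of $\sigma+|\xi+\sqrt\sigma\eta|$ to
$\sigma+|\xi|$ lies between $(1+|\eta|)^{-1}$ and $1+|\eta|$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Let $v_\pm=e^{\tau\phi_{\delta,\pm}}u_\pm$ on $\overline{\R^n_\pm}$. Then
$e^{\tau\phi_\delta}\nabla u=\cD v$, and we set
\[
f=\cD\cdot A\cD v=e^{\tau\phi_\delta}\mathcal Lu,\qquad
g_0=Jv=e^{\tau\phi_\delta}h_0,\qquad
g_1=J(A\cD v\cdot e_n)=e^{\tau\phi_\delta}h_1 .
\]
On $\supp v$, the zero order coefficients of $\cD$ are bounded by $C\sigma$ and
their derivatives by $C\sigma^2$, by \eqref{eq:l}. Also
$(\sigma+|\xi|)^3$ is comparable to $\sigma^3+|\xi|^3$. It follows that the
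left side of \eqref{eq:main} is at most $CE(v)$, and that the bracket on the
right side is comparable to $F(f,g_0,g_1)$. So we have to prove
\begin{equation}\label{eq:goal}
E(v)\le CF(f,g_0,g_1).
\end{equation}

Let $y$ be such that $\Omega_y$ meets $\supp v$; then $|y'|\le2$. We shall
apply Proposition~\ref{pr:const} to $\chi_yv$ with the constant matrices
$A_\pm(y)$. Every error will be bounded by
\[
\varepsilon_y=\sigma^{n/4-1/2}\|v\|_{2,\Omega_y}.
\]
We have $\cD_y\chi_y=\chi_y\cD+q_y$ as operators, where
$q_y=\nabla\chi_y+\sigma(y'-x',0)\chi_y$. The error in the flux is therefore
\[
R_y:=A(y)\cD_y(\chi_yv)-\chi_yA\cD v=\chi_y(A(y)-A)\cD v+A(y)q_yv ,
\]
and the data of the frozen problem are
\begin{equation}\label{eq:data}
\begin{aligned}
\cD_y\cdot A(y)\cD_y(\chi_yv)&=\chi_yf+q_y\cdot A\cD v+\cD_y\cdot R_y,\\
J(\chi_yv)&=\chi_yg_0,\\
J\big(A(y)\cD_y(\chi_yv)\cdot e_n\big)&=\chi_yg_1+J(R_y\cdot e_n).
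\end{aligned}
\end{equation}
On $\Omega_y$ we have $|x-y|\le\sigma^{-1/2}$. Using \eqref{eq:lip} we get, for
$j=0,1$ and almost everywhere,
\[
|D^jq_y|+|D^j\nabla\chi_y|\le C\sigma^{n/4+(j+1)/2},\qquad
\big|D^j\big(\chi_y(A(y)-A)\big)\big|\le C\sigma^{n/4+(j-1)/2}.
\]
Moreover
$\|\cD v\|_{1,\Omega_y}+\sigma\|v\|_{1,\Omega_y}\le C\|v\|_{2,\Omega_y}$. Hence
the Leibniz rule gives
\begin{equation}\label{eq:err}
\|R_y\|_1+\|q_y\cdot A\cD v\|_0+\|(\partial_n\chi_y)v\|_1
+\sum_{j=1}^2\sigma^{2-j}\|D^j(\chi_yv)-\chi_yD^jv\|_0\le C\varepsilon_y .
\end{equation}
By \eqref{eq:l} and the trace inequality \eqref{eq:trace}, it follows that
\begin{equation}\label{eq:err2}
\|\cD_y\cdot R_y\|_0+|J(R_y\cdot e_n)|_{1/2}+|(\partial_n\chi_y)v|_{1/2}
\le C\varepsilon_y .
\end{equation}
Proposition~\ref{pr:const} and \eqref{eq:data}--\eqref{eq:err2} now yield
\begin{multline*}
\tau^{-1}\sum_{j=0}^2\sigma^{4-2j}\|\chi_yD^jv\|_0^2+|\chi_yv|_{3/2}^2
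+|\chi_y\partial_nv|_{1/2}^2\\
\le CE(\chi_yv)+C\varepsilon_y^2
\le CF(\chi_yf,\chi_yg_0,\chi_yg_1)+C\varepsilon_y^2 .
\end{multline*}
If $\Omega_y$ does not meet $\supp v$, all these terms vanish. So we may
integrate over $y\in\R^n$, using $\int\chi_y^2dy=1$, Lemma~\ref{lem:part} and
\[
\int_{\R^n}\varepsilon_y^2\,dy=|B_1|\,\sigma^{-1}\|v\|_2^2
=|B_1|\,\delta\,\tau^{-1}\|v\|_2^2\le|B_1|\,\delta E(v).
\]
The result is
\[
E(v)\le C_1F(f,g_0,g_1)+C_1\delta E(v),
\]
where $C_1\ge1$ depends only on $n,\lambda,\Lambda,M_0$. Since $E(v)$ is
finite, \eqref{eq:goal} holds for $\delta\le\delta_0:=1/(2C_1)$, and the
theorem is proved. \qed

\end{document}
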